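# Pipe dreams and the root polytope: a proof by splitting a cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mészáros proved that the canonical triangulation of the vertex figure of the type A root polytope realizes the pipe dream complex of $1\,n\,(n-1)\cdots 2$. We give a short proof from the definitions. Read as transpositions, the elbows of a reduced pipe dream must split the cycle $(1\,2\,\cdots\,n)$ into fixed points. The only obstruction to a split is a pair of arcs that cross or fail to alternate. We also include a short proof that the triangulation exists, so no cited result is used.

## 1. The theorem

Fix $n\ge 2$. An *arc* is a pair $(i,j)$ with $1\le i<j\le n$, regarded as an edge of $K_n$. Its *interval* is $[i,j)=\{i,\dots,j-1\}$. Two arcs *conflict* if they can be written as $(i,j)$ and $(i',j')$ with

$$i<i'\le j<j'. \tag{1}$$

When $i'<j$ this is a crossing, and when $i'=j$ it is a failure to alternate. Thus a set of arcs is *noncrossing and alternating* exactly when no two of its arcs conflict. We call such a set *compatible*.

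**The pipe dream complex.** Permutations are composed as functions, and $s_k=(k\ \,k{+}1)$. The triangular word is

$$Q=(s_{n-1},\dots,s_1)\,(s_{n-1},\dots,s_2)\cdots(s_{n-1}).$$

Label its positions, from left to right, by the arcs

$$(n-1,n),\dots,(1,n);\quad (n-2,n-1),\dots,(1,n-1);\quad\dots;\quad(1,2). \tag{2}$$

The arcs are ordered by decreasing $j$ and then by decreasing $i$. Position $(i,j)$ carries the letter $s_{n-j+i}$. In a pipe dream it is the box in row $n-j+1$ and column $i$, so this is the labelling used in [M].

Let $\pi=1\,n\,(n-1)\cdots2$ in one-line notation. The *pipe dream complex* $PD(\pi)$ consists of the sets $F$ of arcs such that $Q\setminus F$ contains a reduced word for $\pi$. Its facets are the sets $F$ for which $Q\setminus F$ is itself such a word. These are the elbow sets of the reduced pipe dreams of $\pi$.

**The root polytope.** For an arc $a=(i,j)$ put $\alpha_a=e_i-e_j\in\mathbb R^n$. Let $C(F)$ be the cone generated by the roots $\alpha_a$ with $a\in F$. For a tree $T$, let $\mathcal P(T)$ be the convex hull of $0$ and all roots $\alpha_a$ lying in $C(T)$. The path $P_n$ with arcs $(i,i+1)$ gives the full root polytope

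$$\mathcal P=\mathcal P(P_n)=\operatorname{conv}(0,\ e_i-e_j: i<j).$$

Every $\alpha_a$ is a vertex of $\mathcal P$, since all roots have the same length. Let $H$ be any hyperplane strictly separating $0$ from these vertices. The *vertex figure* is $\mathcal V=\mathcal P\cap H$. Write $v_a$ for the point where the segment from $0$ to $\alpha_a$ meets $H$.

**Theorem** (Mészáros [M, Theorem 5.3]). *The sets $\mathcal P(T)\cap\mathcal V$, where $T$ runs over the noncrossing alternating spanning trees of $K_n$, are the maximal simplices of a triangulation of $\mathcal V$, called canonical. The map $a\mapsto v_a$ is an isomorphism from $PD(\pi)$ onto this triangulation.*

### Previous proofs

The triangulation is due to Gelfand, Graev and Postnikov [GGP]. Given its existence, the theorem amounts to the following statement.

**Proposition.** *The facets of $PD(\pi)$ are exactly the noncrossing alternating spanning trees of $K_n$.*

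Several proofs of this are known, some in the equivalent language of bracketings or polygon triangulations.

* **Counting.** Mészáros [M] notes that the elbow map is injective and that both families are counted by Catalan numbers, by [W] and [GGP]. One also needs to know that each elbow set is a noncrossing alternating tree. Woo [W, §5] proves this, in terms of bracketings, by induction on chute moves.
* **Local moves.** Ceballos, Padrol and Sarmiento [CPS, Theorem 5.5] match tree rotations with chute moves. They use the connectivity of the rotation graph and the Bergeron–Billey theorem [BB] that chute moves connect all reduced pipe dreams. Their result covers $1\times w$ with $w$ dominant, as does the earlier realization by Escobar and Mészáros [EM].
* **Antidiagonals.** Stump [S] and Serrano and Stump [SS] obtain more general statements from the Knutson–Miller duality between pipe dreams and antidiagonals [KM, Theorem B].
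* **Pseudolines and clusters.** Pilaud and Pocchiola [PP] develop a duality between triangulations and pseudoline arrangements. Ceballos, Labbé and Stump [CLS] identify the cluster complexes of all finite types with subword complexes.

### What is new

The contribution is the proof. Section 2 proves both inclusions of the Proposition at once, by one chain of equivalences. It needs no enumeration, moves, connectivity theorem, duality theorem or associahedron. Its one tool is that a transposition either splits a cycle or merges two cycles. It also explains the answer: condition (1) comes out of the computation as the exact obstruction to a split.

The ingredients are classical, and we prove what we need of them. Step 1 below is the standard passage from subwords to products of reflections, used for clusters in [IS, Lemma 3.2] and [CLS, Proposition 2.8]; see also [BW, §8]. Step 2 is a form of the relation between minimal factorizations of a cycle, trees and noncrossing partitions [D, B, GY]. I know of no earlier proof of the Theorem that combines them in this way.

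A reader who takes the triangulation as given, as [M] does, needs only Section 2. Section 3 reproves its existence by the familiar level-set argument for nested sets (compare [P]).

## 2. Proof of the Proposition

Let $F$ be a set of $k$ arcs. Let $t_1,\dots,t_k$ be the corresponding transpositions $(i\ j)$, listed in the order (2). Put $\gamma=(1\ 2\ \cdots\ n)$.

### Step 1. Facets are sequences of splits

Multiply out $Q$ from left to right, in one-line notation. The first block moves $n$ leftwards past $n-1,\dots,1$. The second moves $n-1$ past $n-2,\dots,1$, and so on, ending with $w_0=n\cdots21$.

So the letter $q$ in position $(i,j)$ exchanges the values $i$ and $j$. That is, $uq=(i\ j)\,u$, where $u$ is the product of the preceding letters. Deleting $q$ therefore multiplies the total product on the left by $(i\ j)$, provided the preceding letters are still present. Deleting the letters of $F$ from last to first, we find that $Q\setminus F$ has product $t_1\cdots t_k\,w_0$.

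Now $\pi=\gamma w_0$, and $\pi$ has $\binom{n-1}{2}=\binom n2-(n-1)$ inversions. Hence

$$F\text{ is a facet}\iff k=n-1\ \text{ and }\ t_k\cdots t_1\,\gamma=\mathrm{id}. \tag{3}$$

Start from $\gamma$ and multiply on the left by $t_1,t_2,\dots$ in turn. Multiplication by $(i\ j)$ *splits* a cycle in two if $i$ and $j$ lie in the same cycle, and merges two cycles otherwise. Since $\gamma$ has one cycle and the identity has $n$, condition (3) says that $k=n-1$ and every step is a split.

### Step 2. What the splits do

Call a cycle *increasing* if it can be written $(c_1\ \cdots\ c_m)$ with $c_1<\dots<c_m$. An interval *separates* two numbers if it contains exactly one of them.

**Claim.** *As long as every step has been a split, all cycles are increasing, and two numbers lie in different cycles exactly when the interval of some arc already used separates them.*

This holds at the start. Suppose it holds before the step $(i\ j)$, and that $i$ and $j$ lie in the same cycle $Z$. The step sends the predecessor of $j$ to $i$ and the predecessor of $i$ to $j$. So it replaces $Z$ by the increasing cycles on $Z\cap[i,j)$ and $Z\setminus[i,j)$.

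It remains to check that $[i,j)$ separates no two elements of another cycle $Z'$. Suppose $x\in Z'\cap[i,j)$, so that $i<x<j$. By the induction hypothesis, some earlier interval $J$ contains one of $Z,Z'$ and is disjoint from the other. It cannot contain $Z$, because an interval containing $i$ and $j$ contains $x$. So $J$ contains $x$ but neither $i$ nor $j$, and therefore $Z'\subseteq J\subseteq[i,j)$. This proves the Claim.

### Step 3. The obstruction is a conflict

Suppose all steps before $(i\ j)$ are splits. By the Claim, this step fails to split exactly when the interval of an earlier arc $(i',j')\in F$ separates $i$ from $j$. In the order (2), earlier arcs are of two kinds.

* If $j'=j$ and $i'>i$, then $[i',j')$ contains neither $i$ nor $j$.
* If $j'>j$, then $[i',j')$ separates $i$ from $j$ exactly when $i<i'\le j$. This is condition (1).

So every step is a split if and only if $F$ is compatible. By Step 1, the facets are the compatible sets of $n-1$ arcs.

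Such a set is a connected graph on $\{1,\dots,n\}$, because by (3) its transpositions multiply to an $n$-cycle. It is therefore a spanning tree. Conversely, every compatible spanning tree has $n-1$ arcs, so it is a facet. ∎

**Example.** For $n=4$, the word $Q=(s_3,s_2,s_1,s_3,s_2,s_3)$ has labels $34,24,14,23,13,12$. The tree $\{24,14,23\}$ gives the splits

$$(1\,2\,3\,4)\to(1\,4)(2\,3)\to(1)(4)(2\,3)\to(1)(2)(3)(4),$$

and its complement is the reduced word $s_3s_2s_3$ for $1432$. If $23$ is replaced by $13$, the last step is a merge, because $[2,4)$ has already separated $1$ from $3$.

## 3. The triangulation

Let $C=C(P_n)$. This is the cone generated by all the $\alpha_a$.

**Lemma.** *Every $x\in C$ has exactly one expression $x=\sum_{a\in F}c_a\alpha_a$ with $F$ compatible and all $c_a>0$.*

*Proof.* Use coordinates in the basis $e_1-e_2,\dots,e_{n-1}-e_n$. Then $C=\mathbb R_{\ge0}^{n-1}$, and $\alpha_{(i,j)}$ is the indicator vector $\mathbf 1_{[i,j)}$. Identify arcs with their intervals. By (1), two intervals are compatible exactly when they are nested or some integer lies strictly between them. It follows that

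$(*)$ the maximal members of a compatible family are the *runs* (maximal subintervals) of its union.

We use induction on the size of the support of $x$. For $x=0$ the only expression is the empty one. Otherwise choose a run $I$ of the support and let $\mu=\min_{r\in I}x_r$. Then $x'=x-\mu\mathbf 1_I$ lies in $C$ and has smaller support.

*Existence.* Each interval in the expression for $x'$ is either a proper subset of $I$ or contained in another run of the support of $x$. So adding the term $\mu\mathbf 1_I$ gives an expression for $x$.

*Uniqueness.* In any expression for $x$, the interval $I$ is a maximal member of $F$, by $(*)$. The other members that meet $I$ are proper subsets of $I$, and by $(*)$ they do not cover it. Hence $c_I=\mu$, and the remaining terms form the unique expression for $x'$. ∎

*Proof of the Theorem.* The roots of a compatible set are linearly independent, since the positive and negative parts of a dependence would be two expressions for one vector. Uniqueness also gives

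$$C(F)\cap C(F')=C(F\cap F')\qquad\text{for compatible }F,F'.$$

By existence, these cones cover $C$. Those with $|F|=n-1$ already cover $C$, because their union is closed and contains all of $C$ outside finitely many proper subspaces of $\mathbb R^{n-1}$. By the Proposition, the cones $C(F)$ with $F\in PD(\pi)$ therefore form a simplicial fan with support $C$.

Write $H=\{\lambda=1\}$ with $\lambda$ linear. Then $\lambda(\alpha_a)>1$ and $v_a=\alpha_a/\lambda(\alpha_a)$, so

$$C(F)\cap H=\operatorname{conv}(v_a:a\in F)$$

for every set $F$ of arcs. Slicing the fan by $H$ thus gives a triangulation of $C\cap H$, and $a\mapsto v_a$ is an isomorphism from $PD(\pi)$ onto it.

Finally, for any tree $T$ we have

$$\operatorname{conv}(v_a:a\in T)\subseteq\mathcal P(T)\cap\mathcal V\subseteq C(T)\cap H,$$

so these three sets are equal. Taking $T=P_n$ shows that the triangulated set $C\cap H$ is $\mathcal V$. Taking $T$ to be a facet of $PD(\pi)$ shows, by the Proposition, that the maximal simplices are the sets $\mathcal P(T)\cap\mathcal V$ with $T$ a noncrossing alternating spanning tree. ∎
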